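\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Sph}{{\mathbb{S}}}
\newcommand{\Cl}{{\C l}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\dimren}{\operatorname{dim}_{\mathrm{ren}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
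\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Immersions and the dimension of the Kasparov product: slicing noncommutative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the shriek class of an immersion lowers the dimension of a noncommutative space by the codimension. More precisely, we construct a $(p-k)$-summable representative for the Kasparov product of an arbitrary $p$-summable Fredholm module, $p>\max(k,2)$, with the shriek class of a noncommutative immersion of codimension $k$. The construction rests on a coarea inequality for Schatten norms. For spectral triples we prove the same drop for a renormalized dimension, which disregards a sector of divergent mass, and we give an example in which this sector cannot be removed. We also obtain a converse that relates bounded to unbounded summability: the renormalized dimension of a nonzero $K$-homology class $y$ is the limit, as $k\to\infty$, of the degree of summability of $y\times[\T^k]$ minus $k$.
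\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The shriek classes of Connes and Skandalis \cite{CS} express the restriction of an elliptic operator to a submanifold as a Kasparov product. A $K$-oriented immersion $\imath:X\to Y$ of codimension $k$ has a class $\imath_!\in KK_k(C(X),C(Y))$, and the fundamental classes are related by
\begin{equation}
	[X]=\imath_!\otimes_{C(Y)}[Y].
	\label{eq:factorization}
\end{equation}

In noncommutative geometry the dimension of a space is read off from its cycles. A Fredholm module is $p$-summable if its commutators lie in the Schatten ideal $\cL^p$, and a spectral triple is $p$-summable if its resolvent does \cite{C85,C89}. In these terms, the product in \eqref{eq:factorization} turns a class of dimension $n$ into one of dimension $n-k$. For manifolds we know this because the Dirac operator of $X$ is at hand. For a noncommutative space only the right-hand side is available. If it is to define the fundamental class of a submanifold, the drop in dimension has to come out of the Kasparov product itself.

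The known constructions of the product do not give such a drop. The unbounded product \cite{BJ,KL,Mesland} is a tensor sum, under which dimensions add up, and this is what one needs for submersions \cite{KS}. For the embedding $\Sph^n\to\R^{n+1}$, van Suijlekom and Verhoeven \cite{SV1} found the product operator
\begin{equation*}
	D_{\Sph^n}\otimes\frac{1}{1+s}+\gamma\otimes T,
\end{equation*}
where $s$ is the normal coordinate and $T$ is an operator of index one on the normal interval. It has the right class, but its dimension is still $n+1$. In \cite{SV2} they treat general hypersurfaces and let the width $\varepsilon$ of the tubular neighbourhood go to zero. The product then has the form $\varepsilon^{-1}T+D_X+O(\varepsilon)$, and $D_X$ is recovered by discarding the divergent term. Both papers depend on the differential geometry of the embedding. In an abstract setting, Forsyth, Goffeng, Mesland and Rennie \cite{FGMR} construct a candidate for the boundary of a relative spectral triple, but have to assume that it is a spectral triple.

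A related problem is to decide which $K$-homology classes have finitely summable representatives at all. A finitely summable spectral triple forces a trace \cite{C89}. Finitely summable Fredholm modules exist on many algebras without traces \cite{GM,EN}, although they have obstructions of their own \cite{DV,Puschnigg}. Passing from the bounded to the unbounded picture is possible under a polynomial growth assumption \cite{SWW}; see \cite{DGL} for recent results and an overview.

In this article we prove that the drop in dimension is a general property of the Kasparov product. In Section \ref{sec:geometry} we define an immersion of one algebra in another as a tubular neighbourhood with a normal coordinate $S$ that can be translated. This includes all $K$-oriented immersions of closed manifolds. For the translates $S(t)$, with signs $\sigma_t$, we prove the coarea inequality
\begin{equation}
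	\int\big\|[F,\sigma_t]^mK\big\|_{p-k}^{p-k}\dd t\leq c\,\sup_t\big\|[F,S(t)]\big\|_p^{k}\;\|K\|_p^{p-k}.
	\label{eq:coarea_intro}
\end{equation}
It is the counterpart, in Connes' quantized calculus, of the inequality by which currents are sliced in geometric measure theory \cite{Federer}.

In Section \ref{sec:bounded} we take any $p$-summable Fredholm module on the ambient algebra, $p>\max(k,2)$, with class $x$, and restrict its operator $F$ to the tubular neighbourhood. We show that
\begin{equation*}
	\sigma_t+[F,\sigma_t]^{2m}F\,[F,\sigma_t]^{2m}
\end{equation*}
represents $\imath_!\otimes x$ and is $(p-k)$-summable for almost every $t$ (Theorem \ref{thm:bounded}). No regularity, ellipticity or first-order condition is assumed, and there is no loss in the exponent.

In Section \ref{sec:unbounded} we turn to spectral triples. The renormalization in \cite{SV2} suggests that we consider families of spectral triples in which part of the spectrum is pushed beyond a mass $M\to\infty$, and count only the eigenvalues below $M$. This defines the renormalized dimension $\dimren$ of a class. We prove (Theorems \ref{thm:stable} and \ref{thm:unbounded}) that for nonzero classes
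\begin{equation*}
	\dimren y=\lim_{k\to\infty}\big(\dim(y\times[\T^k])-k\big),\qquad \dimren(\imath_!\otimes x)\leq\dimren x-k,
\end{equation*}
where $\dim$ is the degree of summability in terms of Fredholm modules. We also show that the classes of finite renormalized dimension are exactly those obtained by slicing finitely summable classes. Finally, renormalization is unavoidable: there is a spectral triple of dimension three with a hypersurface whose class contains no spectral triple of dimension less than three (Theorem \ref{thm:example}).

\section{The geometry of noncommutative immersions}
\label{sec:geometry}

We first fix our conventions and define immersions and their shriek classes. After comparing them with the classical ones we prove the coarea inequality.

\subsection{Summable cycles}

Throughout, $A$ and $B$ are separable unital $\Z/2$-graded $C^*$-algebras with fixed dense unital graded $*$-subalgebras $\A$ and $\B$. We assume that $\B$ has countable dimension. Hilbert spaces are separable and representations are unital. Unless stated otherwise, representations, commutators and tensor products are graded. Odd classes are treated as classes over $B\otimes\Cl_1$ (see Appendix \ref{sect:app}). The letter $c$ denotes constants whose value may change.

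\begin{definition}
	A \emph{cycle} over $B$ is a representation of $B$ together with a bounded, odd, self-adjoint Fredholm operator $G$ such that $[G,b]$ is compact for all $b\in B$. For $0<p<\infty$ it is \emph{$p$-summable} if $[G,b]\in\cL^p$ for all $b\in\B$. For $y\in KK(B,\C)$ we let $\dim y$ be the infimum of all $p$ such that $y$ is the class of a $p$-summable cycle.
\end{definition}

Here the class of $G$ is the class of the Fredholm module $\sgn G$. It is constant along norm-continuous paths of cycles. If $G$ is $p$-summable then so is $\sgn G$, by Lemma \ref{lem:sign}, and $1-(\sgn G)^2$ has finite rank. So $\dim y$ is the usual degree of summability over $\B$.

\begin{remark}
	\label{rem:smooth}
	If $p\geq1$ and $a$ is even and self-adjoint, then $\|[G,e^{isa}]\|_p\leq|s|\,\|[G,a]\|_p$. By Fourier expansion, $p$-summability therefore passes from finitely many commuting elements of this kind to their smooth functions. The countability assumption is thus no obstacle to working with $C^\infty(X)$.
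\end{remark}

\subsection{The shriek class of an immersion}

The shriek cycles of \cite{CS,SV1} consist of a module of functions on a tubular neighbourhood and a function of the normal coordinate. We retain the following of their properties.

\begin{definition}
	\label{def:immersion}
	An \emph{immersion $\imath$ of codimension $k\geq1$} of $\B$ in $\A$ consists of a countably generated Hilbert $B$-$A$ bimodule $\E$, odd self-adjoint adjointable operators $S_0,\dots,S_\ell$ on $\E$ with $[S_i,B]=0$, and an even adjointable contraction $v:\E\to\C^N\otimes A$, for some graded $\C^N$. Let $\Omega$ be the closed unit ball of $\R^\ell$ and write
	\begin{equation*}
		h=v^*v,\qquad S(t)=S_0+t_1S_1+\dots+t_\ell S_\ell\quad(t\in\Omega).
	\end{equation*}
	We require that
	\begin{enumerate}
		\item[(I1)] $h$ commutes with $B$ and with the $S_i$, and $vbv^*,\,vS_iv^*\in M_N(\C)\otimes\A$ for all $b\in\B$ and all $i$;
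		\item[(I2)] $h\chi(S(t))=\chi(S(t))$ for all $\chi\in C_0(-1,1)$ and $t\in\Omega$;
		\item[(I3)] there is a $\kappa$ such that $\int_\Omega f(S(t))\dd t\leq\kappa\rho^k$ for all $\rho>0$ and all continuous $f:\R\to[0,1]$ supported in $[-\rho,\rho]$.
	\end{enumerate}
\end{definition}

One should think of the zero sets of the $S(t)$ as parallel copies of the submanifold, and of $h$ as a smooth cutoff function that equals one near all of them. Condition (I3) says that these copies sweep out $k$ normal directions. No cycle over $A$ enters the definition.

\begin{lemma}
	\label{lem:shriek}
	Let $g(s)=\max(-1,\min(s,1))$. Then $(\E,g(S(t)))$ is a Kasparov $B$-$A$ module, and its class $\imath_!\in KK(B,A)$ does not depend on $t$.
\end{lemma}
\begin{proof}
	The operator $g(S(t))$ is odd and self-adjoint, and its commutators with $B$ vanish. Since $A$ is unital, $v$ is compact. Hence so is $1-g(S(t))^2=h(1-g(S(t))^2)$. Varying $t$ gives an operator homotopy.
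\end{proof}

\subsection{Comparison with the classical construction}
\label{sec:examples}

\begin{proposition}
	A $K$-oriented immersion $X\to Y$ of closed manifolds of codimension $k$ gives an immersion of codimension $k$ in the sense of Definition \ref{def:immersion}, and $\imath_!$ is the class of Connes and Skandalis.
\end{proposition}
\begin{proof}
	Scale the metric on the normal bundle $\nu$ so that the exponential map $\tilde\imath$ is a local diffeomorphism near the closure of the open disc bundle $U$ of radius $3$. Let $\Sigma$ be the spinor bundle of $\nu$, doubled if $k$ is odd. Let $\E$ be the completion of $C_c(U,\Sigma)$ for the $C(Y)$-valued inner product that sums over the fibres of $\tilde\imath$. Embed $\nu$ isometrically in $X\times\R^\ell$, with orthogonal projections $P_x:\R^\ell\to\nu_x$, and let $S(t)$ act at $(x,n)\in U$ as Clifford multiplication by $n-P_xt$. Then $(\E,g(S(0)))$ is the Thom class of $\nu$ followed by the class of the \'etale map $\tilde\imath$, which is the construction of \cite{CS}.

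	Choose finitely many real $\varphi_j\in C_c^\infty(U)$, each supported in an open set on which $\tilde\imath$ is injective and $\Sigma$ is trivial, such that $\sum\varphi_j^2\leq1$, with equality for $|n|\leq2$. Let $\xi_1,\dots,\xi_N$ be the products of the $\varphi_j$ with local homogeneous orthonormal frames, and put $v\eta=(\langle\xi_i,\eta\rangle)_i$. Then $h$ is multiplication by $\sum\varphi_j^2$, and (I1) and (I2) hold. Condition (I3) holds since $\{t\in\Omega:|n-P_xt|\leq\rho\}$ has volume at most $c\rho^k$.
\end{proof}

The same construction applies whenever $A$ contains a subalgebra $B\otimes C_0(U)$, where $U\subset\R^k$ is a ball and $\B\otimes C_c^\infty(U)\subset\A$. An example is the equator $\Sph^{2n-1}_\theta\subset\Sph^{2n}_\theta$ of a $\theta$-deformed sphere. Immersions can also be tensored with any further algebra.

We will use the following special case. Let $\T^k=\R^k/2\pi\Z^k$ and $\cT_k=C^\infty(\T^k)\otimes\Cl_k$, and let $[\T^k]$ be the class of the Dirac operator over $\cT_k$. Take $U$ of radius $3$, $\E=C_0(U,\Cl_k)$ and $S(t)=\sum(x_i-t_i)e_i$, where the $e_i$ generate $\Cl_k$. This is an immersion of $\C$ in $\cT_k$. Its shriek class is the dual Dirac element, whose product with $[\T^k]$ is $1$ \cite{Kasparov}. Tensoring with $B$ gives an immersion $\jmath$ of codimension $k$ of $\B$ in the algebraic tensor product $\B\otimes\cT_k$, and
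\begin{equation}
	\jmath_!\otimes(y\times[\T^k])=y\qquad\text{for all }y\in KK(B,\C).
	\label{eq:bott}
\end{equation}
Dimensions of $y\times[\T^k]$ will always refer to $\B\otimes\cT_k$.

\subsection{The coarea inequality}
\label{sec:coarea}

In this subsection there are no gradings. Let $F$ be a self-adjoint contraction on a Hilbert space. Let $S(t)=S_0+\sum t_iS_i$, $t\in\Omega$, where the $S_i$ are bounded and self-adjoint, and suppose that
\begin{equation}
	\int_\Omega 1_{[-\rho,\rho]}(S(t))\dd t\leq\kappa\rho^k\qquad(\rho>0).
	\label{eq:wegner}
\end{equation}
Letting $\rho\to0$ and testing on an orthonormal basis shows that $\ker S(t)=0$ for almost all $t$. For these $t$ the operator $\sigma_t=\sgn S(t)$ is a symmetry. We put $C_t=[F,\sigma_t]$.

The operator $C_t$ is in general not compact. The idea is that its non-compact part is concentrated near the zero set of $S(t)$, so that $C_t$ can absorb a positive power of $|S(t)|$. On average, an operator $K\in\cL^p$ can absorb a negative power.

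We write $\mu_n(T)=\inf\{\|T-R\|:\rank R\leq n\}$ for the singular values of a bounded operator, and
\begin{equation*}
	\|T\|_{(n)}=\frac{1}{n+1}\sum_{j=0}^n\mu_j(T)
\end{equation*}
for the normalized Ky Fan norms. These are unitarily invariant norms with $\mu_n(T)\leq\|T\|_{(n)}\leq\|T\|$. Recall that $\mu_{n+n'}(TT')\leq\mu_n(T)\mu_{n'}(T')$. We also need the Araki--Lieb--Thirring inequality \cite{Araki} in the form
\begin{equation}
	\|ZW\|_r^r\leq\Tr(Z^rW^r)\qquad(Z,W\geq0,\ r\geq2).
	\label{eq:ALT}
\end{equation}

\begin{lemma}
	\label{lem:weight}
	Let $S$ be bounded and self-adjoint with $\ker S=0$. Put $C=[F,\sgn S]$, $V=[F,S]$ and $z=\max(1,|S|/\lambda)$ for some $\lambda>0$. If $\gamma,\delta>0$ and $\gamma+\delta<1$, then for $0\leq a\leq\gamma$ and all $n$
	\begin{equation*}
		\|z^{-a}Cz^{a+\delta}\|_{(n)}\leq c\big(1+\lambda^{-1}\|z^{-\gamma}V\|_{(n)}\big),
	\end{equation*}
	where $c$ depends only on $\gamma+\delta$.
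\end{lemma}
\begin{proof}
	Replacing $S$ by $S/\lambda$ we may assume that $\lambda=1$. Let $e$ be the spectral projection of $|S|$ for $(1,\infty)$. The operator $z^{-a}Cz^{a+\delta}(1-e)=z^{-a}C(1-e)$ has norm at most $2$, so it remains to estimate $z^{-a}Cz^{a+\delta}e$.

	Let $E_\pm$ be the positive and negative spectral projections of $S$. Then $C=2(E_-FE_+-E_+FE_-)$ and
	\begin{equation*}
		|S|\,E_\mp FE_\pm+E_\mp FE_\pm\,|S|=\pm E_\mp VE_\pm .
	\end{equation*}
	Differentiate $\exp(-\tau|S|)E_\mp FE_\pm\exp(-\tau|S|)e$ and integrate over $\tau>0$. This gives
	\begin{equation*}
		z^{-a}E_\mp FE_\pm z^{a+\delta}e=\pm\int_0^\infty\exp(-\tau|S|)E_\mp\,\big(z^{-a}Vz^{a-\gamma}\big)\,E_\pm\,z^{\gamma+\delta}\exp(-\tau|S|)e\dd\tau .
	\end{equation*}
	The last factor $z^{\gamma+\delta}\exp(-\tau|S|)e$ has norm at most $c\tau^{-\gamma-\delta}\exp(-\tau/2)$, which is integrable. Finally, $V^*=-V$, so the three lines theorem for $\zeta\mapsto z^{-\zeta}Vz^{\zeta-\gamma}$ gives $\|z^{-a}Vz^{a-\gamma}\|_{(n)}\leq\|z^{-\gamma}V\|_{(n)}$.
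\end{proof}

We now count the singular values of $C_t^mK$ above a level $\lambda$, using the weight $z$ with the same $\lambda$. Splitting an operator at a variable level, as we do below, is familiar from Cwikel's estimate \cite{Cwikel}.

\begin{proposition}[coarea inequality]
	\label{prop:coarea}
	Let $p>\max(k,2)$ and $q=p-k$, and let $m>k/q$ be an integer. Suppose that $V_i=[F,S_i]\in\cL^p$ for $0\leq i\leq\ell$. Then for all $K\in\cL^p$
	\begin{equation*}
		\int_\Omega\|C_t^mK\|_q^q\dd t\leq c\,\kappa\Big(\sum_i\|V_i\|_p\Big)^k\|K\|_p^q,
	\end{equation*}
	where $c$ depends only on $p$, $k$ and $m$.
\end{proposition}
\begin{proof}
	The condition on $m$ says that $k/p<m/(m+1)$. We can therefore choose $r$ and $\gamma$ with
	\begin{equation*}
		2\leq r<p,\qquad\frac kr<\gamma<\frac{m}{m+1}.
	\end{equation*}
	Put $\delta=\gamma/m$, so that $\gamma+\delta<1$. Let $W=(KK^*+2\sum V_iV_i^*)^{1/2}$. Both $KK^*$ and $[F,S(t)][F,S(t)]^*$ are bounded by $W^2$. Hence $K$ and $[F,S(t)]$ are of the form $WZ$ with $\|Z\|\leq1$.

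	Fix $\lambda>0$ and $t$ with $\ker S(t)=0$. Define
	\begin{equation*}
		z=\max(1,|S(t)|/\lambda),\qquad W_\lambda=W1_{(\lambda,\infty)}(W),\qquad\nu(t,\lambda)=\lambda^{-r}\|z^{-\gamma}W_\lambda\|_r^r,
	\end{equation*}
	and let $n$ be the integer part of $\nu(t,\lambda)$. By H\"older's inequality,
	\begin{equation*}
		\|z^{-\gamma}W\|_{(n)}\leq\lambda+(n+1)^{-1/r}\|z^{-\gamma}W_\lambda\|_r\leq2\lambda .
	\end{equation*}
	Now factorize
	\begin{equation*}
		C_t^mK=(C_tz^{\delta})(z^{-\delta}C_tz^{2\delta})\cdots(z^{-(m-1)\delta}C_tz^{m\delta})(z^{-\gamma}K).
	\end{equation*}
	By Lemma \ref{lem:weight} each of the first $m$ factors has $\mu_n\leq c$, and the last factor has $\mu_n\leq2\lambda$. Thus $\mu_{(m+1)n}(C_t^mK)\leq c_1\lambda$ for a constant $c_1$, and so
	\begin{equation}
		\#\{j:\mu_j(C_t^mK)>c_1\lambda\}\leq(m+1)\,\nu(t,\lambda).
		\label{eq:count}
	\end{equation}

	Since $\gamma r>k$, Equation \eqref{eq:wegner} gives $\int_\Omega z^{-\gamma r}\dd t\leq\sum_{j\geq0}2^{-j\gamma r}\kappa(2^{j+1}\lambda)^k\leq c\kappa\lambda^k$. With \eqref{eq:ALT} we obtain
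	\begin{equation*}
		\int_\Omega\nu(t,\lambda)\dd t\leq c\kappa\,\lambda^{k-r}\Tr W_\lambda^r .
	\end{equation*}
	Multiply \eqref{eq:count} by $\lambda^{q-1}$ and integrate over $t$ and $\lambda$. As $r<p$, we find
	\begin{equation*}
		\int_\Omega\|C_t^mK\|_q^q\dd t\leq c\kappa\sum_j\mu_j(W)^r\int_0^{\mu_j(W)}\lambda^{p-r-1}\dd\lambda=\frac{c\kappa}{p-r}\|W\|_p^p .
	\end{equation*}
	If $\|K\|_p=\sum\|V_i\|_p$, then $\|W\|_p\leq\sqrt3\,\|K\|_p$ and this is the claim. The general case follows by scaling $K$, unless all $V_i$ vanish, in which case $C_t=0$.
\end{proof}

Since $\|V_i\|_p\leq2\sup_t\|[F,S(t)]\|_p$, this implies \eqref{eq:coarea_intro}.

\section{Kasparov product of the shriek class with a Fredholm module}
\label{sec:bounded}

In this section we fix an immersion $\imath$ of codimension $k$ of $\B$ in $\A$, and a $p$-summable cycle $(H,F_A)$ over $\A$ with class $x$. By Lemma \ref{lem:sign} we may assume that $F_A=\sgn F_A$. We write $\equiv$ for equality modulo compact operators.

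\subsection{Construction of the product operator}

Let $\cH=\E\otimes_AH$. We keep the notation $S(t)$, $h$ and $v$ for the induced operators on $\cH$, and write $F_A$ also for $1\otimes F_A$ on $\C^N\otimes H$. Condition (I3) implies \eqref{eq:wegner} on $\cH$. The restriction of $F_A$ to the tubular neighbourhood is the odd self-adjoint contraction
\begin{equation*}
	F=hv^*F_Avh .
\end{equation*}

\begin{lemma}
	\label{lem:restriction}
	We have $[F,b]\in\cL^p$ for $b\in\B$, and $[F,S_i]\in\cL^p$ for all $i$. If $\widetilde F$ is an $F_A$-connection on $\cH$ and $\chi\in C_0(-1,1)$, then
	\begin{equation*}
		\chi(S(t))F\equiv\chi(S(t))\widetilde F,\qquad(F^2-1)\chi(S(t))\equiv0 .
	\end{equation*}
\end{lemma}
\begin{proof}
	Let $a$ be a homogeneous element of $\B$ or one of the $S_i$. Since $a$ commutes with $h$,
	\begin{equation*}
		Fa=hv^*F_A(vav^*)v=hv^*[F_A,vav^*]v+(-1)^{\deg a}a\,h^2v^*F_Av .
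	\end{equation*}
	For $a=1$ this shows that $F-h^2v^*F_Av\in\cL^p$. The general case then gives $[F,a]\in\cL^p$.

	The components of $v^*$ are operators of the form $\eta\mapsto\xi\otimes\eta$ with $\xi\in\E$. The definition of a connection \cite{CS} therefore gives $\widetilde Fv^*\equiv v^*F_A$ and $v\widetilde F\equiv F_Av$, so that $F\equiv h^3\widetilde F$. Moreover $F^2=hv^*F_A(vv^*)^3F_Avh\equiv h^6$. Now apply (I2).
\end{proof}

For an integer $m\geq1$ and $t\in\Omega$ with $\ker S(t)=0$ we define
\begin{equation}
	\sigma_t=\sgn S(t),\qquad C_t=[F,\sigma_t]=F\sigma_t+\sigma_tF,\qquad G_t=\sigma_t+C_t^{2m}FC_t^{2m}.
	\label{eq:G}
\end{equation}
Note that $\sigma_t$ is the strong limit of the bounded transforms of $S(t)/\varepsilon$ as $\varepsilon\to0$. It has vanishing commutators with $B$, so by itself it is a degenerate cycle. The second term of $G_t$ modifies it only where $F$ and $\sigma_t$ fail to anticommute.

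\subsection{Analysis of the product operator}

\begin{proposition}
	\label{prop:summable}
	Let $p>\max(k,2)$, $q=p-k$ and $m>k/q$. Then for homogeneous $b\in\B$
	\begin{equation*}
		\int_\Omega\|[G_t,b]\|_q^q\dd t\leq c\,\kappa\Big(\sum_i\|[F,S_i]\|_p\Big)^k\|[F,b]\|_p^q .
	\end{equation*}
\end{proposition}
\begin{proof}
	Let $\Gamma$ be the grading of $\cH$. The ungraded commutators of the self-adjoint contraction $i\Gamma F$ with $S_i$ and $\sigma_t$ are $i\Gamma[F,S_i]$ and $i\Gamma C_t$, and $\Gamma$ commutes with $C_t$. So Proposition \ref{prop:coarea} also holds for our graded commutators.

	Put $K=[F,b]$. Since $[\sigma_t,b]=0$ we have $[C_t,b]=\sigma_tK\pm K\sigma_t$. Expand $[G_t,b]$ by the Leibniz rule, and use that $\sigma_t$ commutes with $C_t$. In every term, $K$ then has at least $m$ consecutive factors $C_t$ directly to its left or directly to its right. Hence
	\begin{equation*}
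		\|[G_t,b]\|_q^q\leq c\big(\|C_t^mK\|_q^q+\|C_t^mK^*\|_q^q\big),
	\end{equation*}
	and we apply Proposition \ref{prop:coarea}.
\end{proof}

The Fredholm property of $G_t$ is an algebraic matter. We state it in a form that can be used again in Section \ref{sec:unbounded}. The function $g$ is that of Lemma \ref{lem:shriek}.

\begin{lemma}
	\label{lem:algebraic}
	Let $\sigma$, $F$ and $S$ be self-adjoint elements of a unital $C^*$-algebra with $\sigma^2=1$, $\|F\|\leq1$ and $S=\sigma|S|=|S|\sigma$. Suppose that $FS+SF=0$, and that $(F^2-1)\chi(S)=0$ for all $\chi\in C_0(-1,1)$. Put $C=F\sigma+\sigma F$. Then for $m\geq1$ and $0\leq s\leq1$ the element
	\begin{equation*}
		(1-s)\big(\sigma+C^{2m}FC^{2m}\big)+s\big(g(S)+(1-g(S)^2)^{1/2}F\big)
	\end{equation*}
	is invertible.
\end{lemma}
\begin{proof}
	It suffices to check this in each irreducible representation of the algebra generated by $\sigma$, $F$ and $S$. Since $F$ commutes with $S^2$, the element $|S|$ is central, and so it acts as a scalar. Also $C|S|=FS+SF=0$.

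	If $|S|>0$, then $C=0$. Our element is $\alpha\sigma+\beta F$ with real scalars $\alpha>0$ and $\beta$, and its square $\alpha^2+\beta^2F^2$ is invertible.

	If $|S|=0$, then $F^2=1$. So $C$ commutes with $F$ and $\sigma$, and is a scalar in $[-2,2]$. Our element is $\alpha\sigma+\beta F$ with $\alpha=1-s$ and $\beta=(1-s)C^{4m}+s$. Its square is the scalar $(\alpha-\beta)^2+\alpha\beta(2+C)$. As $\alpha+\beta>0$, this can vanish only if $\alpha=\beta$ and $C=-2$. But $C=-2$ implies $\beta>\alpha$.
\end{proof}

\subsection{Relation to the Kasparov product}

We use the following description of the product \cite[Proposition 18.10.1]{Blackadar}. Let $(\E,F_1)$ be a Kasparov module with $F_1$ a self-adjoint contraction, and let $\widetilde F$ be an odd $F_A$-connection. If $F_1+(1-F_1^2)^{1/2}\widetilde F$ has compact commutators with $B$, then it represents the Kasparov product of $(\E,F_1)$ and $(H,F_A)$.

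\begin{proposition}
	\label{prop:class}
	For every $m\geq1$ and every $t$ with $\ker S(t)=0$, the pair $(\cH,G_t)$ is a cycle with class $\imath_!\otimes_Ax$.
\end{proposition}
\begin{proof}
	Let $G'$ be the self-adjoint part of $g(S(t))+(1-g(S(t))^2)^{1/2}F$. By Lemma \ref{lem:restriction} it has compact commutators with $B$, and it differs from $g(S(t))+(1-g(S(t))^2)^{1/2}\widetilde F$ by a compact operator. So $G'$ represents $\imath_!\otimes_Ax$. The commutators of $G_t$ with $B$ are compact as well. By Lemma \ref{lem:restriction} we can apply Lemma \ref{lem:algebraic} in the Calkin algebra. It shows that the segment from $G_t$ to $G'$ consists of cycles.
\end{proof}

\begin{theorem}
	\label{thm:bounded}
	Let $\imath$ be an immersion of codimension $k$ of $\B$ in $\A$. Let $x\in KK(A,\C)$ be represented by a Fredholm module that is $p$-summable over $\A$, where $p>\max(k,2)$. Then $\imath_!\otimes_Ax$ is represented by a Fredholm module that is $(p-k)$-summable over $\B$. In fact, if $m>k/(p-k)$, then $(\E\otimes_AH,\sgn G_t)$ is such a module for almost every $t\in\Omega$.
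\end{theorem}
\begin{proof}
	Apply Proposition \ref{prop:summable} to a countable homogeneous basis of $\B$. Then use Proposition \ref{prop:class} and Lemma \ref{lem:sign}.
\end{proof}

The embeddings $\T^{n-k}\subset\T^n$ show that the exponent cannot be improved. The only case with $p>k$ that the theorem leaves open is $k=1$, $p\leq2$.

\begin{corollary}
	Let $x\in KK(B\otimes A,\C)$ be $p$-summable over $\B\otimes\A$, where $p>2$ and $A$ is trivially graded. Then for every $u\in K_1(A)$ the slant product $u\otimes_Ax$ is $(p-1)$-summable over $\B$.
\end{corollary}
\begin{proof}
	The elements of $A$ with commutator in $\cL^p$ form a dense subalgebra that is closed under holomorphic functional calculus. So $u$ is the class of a unitary matrix over this subalgebra. Pulling $x$ back along the resulting homomorphism $C(\T)\to M_N(A)$ gives a class $x'$ that is $p$-summable over $\B\otimes C^\infty(\T)$, by Remark \ref{rem:smooth}. Up to sign, $u\otimes_Ax$ is the product of $x'$ with the shriek class of a point in $\T$.
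\end{proof}

In particular, if a $p$-summable class with $p>2$ implements Poincar\'e duality, then all $K$-homology classes of the opposite parity are $(p-1)$-summable.

\section{Kasparov product of the shriek class with a spectral triple}
\label{sec:unbounded}

A spectral triple over $\B$ is a representation of $B$ together with an odd self-adjoint operator $D$ with compact resolvent, such that each $b\in\B$ preserves the domain of $D$ and $[D,b]$ is bounded. It is $q$-summable if $\Tr(1+D^2)^{-q/2}<\infty$. We will use the standard consequences of Duhamel's formula
\begin{equation}
	\|f(D)-f(D')\|\leq c_f\|D-D'\|,\qquad\|[f(D),b]\|\leq c_f\|[D,b]\|,
	\label{eq:duhamel}
\end{equation}
for homogeneous $b$ and for smooth even or odd functions $f$ whose derivative has compact support.

\subsection{Massive families}

\begin{definition}
	A \emph{massive family} over $\B$ is a family of spectral triples $D_M$, $M\geq1$, on a fixed representation of $B$, such that
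	\begin{equation*}
		\|D_M-D_{M'}\|\leq c|M-M'|,\qquad\sup_M\|[D_M,b]\|<\infty\quad(b\in\B).
	\end{equation*}
	Its class is the common class of the $D_M$. We let $N(M)$ be the number of eigenvalues of $D_M$ in $(-M,M)$, counted with multiplicity. The \emph{renormalized dimension} $\dimren y$ is the infimum of all $q\geq0$ such that $y$ is the class of a massive family with $N(M)=O(M^q)$.
\end{definition}

A $q$-summable spectral triple is a constant massive family with $N(M)=O(M^q)$. The model for the definition is $D_M=D_X\otimes1+1\otimes(T+M\sgn T)$, where $T$ is the index cycle of \cite{SV1}. Each of these operators has dimension $\dim X+1$, but its spectrum in $(-M,M)$ is that of $D_X$. The mass $M$ plays the role of $\varepsilon^{-1}$ in \cite{SV2}.

\begin{lemma}
	\label{lem:torus}
	We have $\dimren(y\times[\T^k])\leq\dimren y+k$.
\end{lemma}
\begin{proof}
	The tensor sums $D_M\otimes1+1\otimes D_{\T^k}$ form a massive family for the external product \cite{BJ}. Their squares are $D_M^2\otimes1+1\otimes D_{\T^k}^2$, so they have at most $cM^kN(M)$ eigenvalues in $(-M,M)$.
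\end{proof}

The members of a massive family can be assembled into a single Fredholm module. The argument is a quantitative form of the Eilenberg swindle by which asymptotic morphisms and localization algebras are compared with $K$-homology, {\em cf.} \cite{CH,DWW}.

\begin{proposition}
	\label{prop:swindle}
	For every $y\in KK(B,\C)$ we have $\dim y\leq\dimren y$. If $y$ is the class of a massive family with $N(M)=0$ for all large $M$, then $y=0$. Neither statement requires $\B$ to have countable dimension.
\end{proposition}
\begin{proof}
	Let $(H,D_M)$ be a massive family for $y$. Fix $M_0\geq1$ and a small $\eta>0$, and put $M_n=M_0(1+\eta)^n$. Grade $\ell^2(\N)$ by the parity of $n\geq0$, and let $e_n$ be the projection onto $\delta_n$. Let $J_0$ interchange $\delta_{2j}$ and $\delta_{2j+1}$. Let $J_1$ interchange $\delta_{2j+1}$ and $\delta_{2j+2}$ and annihilate $\delta_0$. On $H\otimes\ell^2(\N)$ these are odd operators with $[J_i,B]=0$, $J_0^2=1$ and $J_1^2=1-e_0$.

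	Put $X=\sum_nM_n^{-1}D_{M_n}\otimes e_n$, and let $f$ be as in \eqref{eq:duhamel}. Then $\|f(D_{M_{n+1}}/M_{n+1})-f(D_{M_n}/M_n)\|=O(\eta)$, uniformly in $n$, and so $\|[f(X),J_i]\|=O(\eta)$. For $b\in\B$, the commutator $[f(X),b]$ is a direct sum of compact operators of norm $O(M_n^{-1})$, so it is compact.

	Choose a smooth odd nondecreasing function $\omega$ that vanishes only at $0$ and equals $1$ on $[1,\infty)$. Choose smooth even functions $\varphi,\psi:\R\to[0,1]$ such that $\varphi(0)=1$, $\varphi$ is supported in $[-\frac14,\frac14]$, $\psi=1$ on $[-\frac12,\frac12]$, and $\psi$ is supported in $(-1,1)$. Write $\omega,\varphi,\psi$ also for these functions of $X$, and define
	\begin{align*}
		G^0&=\omega e_0+J_1,\\
		G^1&=\omega+\varphi J_1\varphi,\\
		G^2&=\omega\psi+\varphi J_1\varphi+(1-\psi)J_0(1-\psi).
	\end{align*}
	All three have compact commutators with $B$. The operator $G^0$ is the direct sum of $\omega(D_{M_0}/M_0)$ and a degenerate cycle, so it represents $y$.

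	The segment from $G^0$ to $G^1$ is constant on the range of $e_0$. On the complement we have
	\begin{equation*}
		\big((1-s)G^0+sG^1\big)^2=s^2\omega^2+(1-s+s\varphi^2)^2+O(\eta).
	\end{equation*}
	Since $\varphi(1-\psi)=0$, we also have
	\begin{equation*}
		\big((1-s)G^1+sG^2\big)^2=\omega^2\big(1-s(1-\psi)\big)^2+\varphi^4+s^2(1-\psi)^4-\varphi^4e_0+O(\eta).
	\end{equation*}
	The term $\varphi^4e_0$ has finite rank. Apart from it and the errors, both right-hand sides are strictly positive continuous functions on $[-\infty,\infty]\times[0,1]$. For small $\eta$ both segments therefore consist of cycles, and $G^2$ represents $y$.

	The commutator $[G^2,b]$ lies in the ideal generated by the $[f(X),b]$ with $f\in\{\omega\psi,\varphi,\psi\}$. These functions are supported in $(-1,1)$. Hence the $n$-th block of $[f(X),b]$ has rank at most $2N(M_n)$ and norm $O(M_n^{-1})$. If $N(M)=O(M^q)$, it follows that $G^2$ is $p$-summable for all $p>q$. If $N(M)=0$ for $M\geq M_0$, then $G^2=J_0$ is degenerate.
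\end{proof}

\subsection{From Fredholm modules to massive families}

We will now show that a slice of a \emph{bounded} finitely summable cycle carries an \emph{unbounded} geometry. The scale that a Fredholm module lacks is supplied by the distance to the zero set of $S$. We begin with a version of the lifting argument of Baaj and Julg \cite{BJ} for families.

\begin{lemma}
	\label{lem:lift}
	Let $\Phi=\sgn\Phi$ be a cycle over $B$. Let $\Phi_M$, $M\geq1$, be odd self-adjoint contractions that are Lipschitz in $\log M$. Suppose that $\Phi_M-\Phi$ is compact, and that $\|[\Phi_M,b]\|=O(M^{-1})$ for $b\in\B$. Then the class of $\Phi$ contains a massive family with $N(M)\leq\rank1_{[0,1/2)}(\Phi_M^2)$.
\end{lemma}
\begin{proof}
	Since $\Phi$ and the grading generate a finite-dimensional algebra, there are even finite rank projections that commute with $\Phi$ and increase to $1$. Their convex hull contains a quasicentral approximate unit \cite{Arveson}. Let $(b_i)$ be a homogeneous basis of $\B$. We can then choose $u_1,u_2,\dots$ in this convex hull, increasing to $1$ and with $u_{n+1}u_n=u_n$, such that
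	\begin{equation*}
		\|[u_n,b_i]\|,\quad\|[\Phi,b_i](1-u_n)\|,\quad\|(\Phi_M-\Phi)(1-u_n)\|\ \leq\ 2^{-n-2}\qquad(i\leq n,\ M\leq n).
	\end{equation*}
	Let $\tau(s)=\min(\max(s,0),1)$, and define
	\begin{equation*}
		\Delta_M=\sum_n\tau(n-M)(1-u_n),\qquad D_M=M\Phi_M+\Phi\Delta_M .
	\end{equation*}
	The operator $\Delta_M$ is positive, has compact resolvent and commutes with $\Phi$. The series
	\begin{equation*}
		[\Phi\Delta_M,b_i]=\sum_n\tau(n-M)\big([\Phi,b_i](1-u_n)-\Phi[u_n,b_i]\big)
	\end{equation*}
	converges in norm, with a bound independent of $M$. This also shows that $b_i$ preserves the domain. We have $\|\Delta_M-\Delta_{M'}\|\leq|M-M'|$, and $M\Phi_M$ is Lipschitz in $M$. So $D_M$ is a massive family. It is a bounded perturbation of $\Phi\Delta_1$, so it has the class of $\Phi$.

	By construction $\|(\Phi_M-\Phi)\Delta_M\|\leq\frac18$, and $\Phi^2\Delta_M\geq0$. For $\xi$ in the domain we therefore have
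	\begin{equation*}
		\|D_M\xi\|^2\geq M^2\|\Phi_M\xi\|^2-\tfrac14M\|\xi\|^2 .
	\end{equation*}
	If $\xi$ is orthogonal to the range of $1_{[0,1/2)}(\Phi_M^2)$, this is at least $\frac14M^2\|\xi\|^2$. By the min-max principle, $2D_M$ is the required family.
\end{proof}

\begin{proposition}
	\label{prop:to_unbounded}
	Let $y=\imath_!\otimes_Ax$, where $\imath$ has codimension $k$ and $x$ has a $p$-summable cycle with $p\geq2$. If $p\geq k$, then $\dimren y\leq p(p-k)/k$. If $p<k$, then $y=0$.
\end{proposition}
\begin{proof}
	We use the notation of Section \ref{sec:bounded} and fix $0<\gamma<k/p$. For $K\in\cL^p$, Equations \eqref{eq:wegner} and \eqref{eq:ALT} give
	\begin{equation*}
		\int_\Omega\sum_{j\geq0}2^{j\gamma p}\big\|1_{[0,2^{-j}]}(|S(t)|)K\big\|_p^p\dd t\leq\kappa\|K\|_p^p\sum_{j\geq0}2^{j(\gamma p-k)}<\infty .
	\end{equation*}
	So we can choose $t$ such that $S=S(t)$ is injective and, with $e_\lambda=1_{[0,\lambda]}(|S|)$,
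	\begin{equation}
		\|e_\lambda[F,S]\|_p=O(\lambda^\gamma),\qquad\|e_\lambda[F,b]\|_p=O(\lambda^\gamma)\quad(b\in\B).
		\label{eq:window}
	\end{equation}
	For the first estimate we have used $K=[F,S_i]$, $0\leq i\leq\ell$. Let $\sigma$, $C$ and $G$ be as in \eqref{eq:G} for this $t$, with $m=1$. Then $G$ represents $y$ by Proposition \ref{prop:class}.

	We now repeat the construction of $G$ in a tube of width $\lambda\in(0,1]$. Let $\theta:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Put $\theta_\lambda=\theta(S/\lambda)$ and
	\begin{equation*}
		F_\lambda=\theta_\lambda F\theta_\lambda,\qquad C_\lambda=[F_\lambda,\sigma]=\theta_\lambda C\theta_\lambda,\qquad G_\lambda=\sigma+C_\lambda^2F_\lambda C_\lambda^2 .
	\end{equation*}
	The family $G_\lambda$ is Lipschitz in $\log\lambda$, and $\|[G_\lambda,b]\|=O(\lambda^\gamma)$ by \eqref{eq:window}. As in the proof of Lemma \ref{lem:algebraic} we have $C|S|\equiv0$. Hence $C\theta_\lambda\equiv C\equiv\theta_\lambda C$, and $G_\lambda\equiv G$.

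	To count the spectrum of $G_\lambda$ near zero, consider the $C^*$-algebra of all bounded families $(T_\lambda)_{0<\lambda\leq1}$ of operators on $\cH$. Let $\cJ$ be the closure of the ideal of families with $\|T_\lambda\|_p=O(\lambda^{\gamma-1})$ as $\lambda\to0$. It contains all families that tend to zero in norm. We claim that $\sigma$, $F_\lambda$ and $S_\lambda=\sigma\min(|S|/\lambda,3)$ satisfy the hypotheses of Lemma \ref{lem:algebraic} modulo $\cJ$.

	First, $[F_\lambda,S_\lambda]=\lambda^{-1}\theta_\lambda[F,S]\theta_\lambda$ lies in $\cJ$ by \eqref{eq:window}. Next, let $e'_\lambda=1_{[2\lambda,\infty)}(|S|)$ and $Y=e'_\lambda Fe_\lambda$. Then $SY+YS=e'_\lambda[F,S]e_\lambda$. Since $\|S^{-1}e'_\lambda\|\leq(2\lambda)^{-1}$ and $\|Se_\lambda\|\leq\lambda$, a Neumann series gives
	\begin{equation*}
		\|Y\|_p\leq\lambda^{-1}\|[F,S]e_\lambda\|_p=O(\lambda^{\gamma-1}).
	\end{equation*}
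	Now
	\begin{equation*}
		(F_\lambda^2-1)e_\lambda=\theta_\lambda(F^2-1)e_\lambda-\theta_\lambda F(1-\theta_\lambda^2)Y .
	\end{equation*}
	The first term tends to zero in norm, because $(F^2-1)e_{1/2}$ is compact and $e_\lambda\to0$ strongly. So the whole family lies in $\cJ$. As $\chi(S_\lambda)=e_\lambda\chi(S_\lambda)$ for $\chi\in C_0(-1,1)$, this proves the claim.

	It follows that $(G_\lambda)$ is invertible modulo $\cJ$. So there is a smooth odd nondecreasing function $\omega$, equal to $\pm1$ outside a small interval, such that $(1-\omega(G_\lambda)^2)\in\cJ$. Approximate this family within $\frac14$ by one with $\|T_\lambda\|_p=O(\lambda^{\gamma-1})$. We obtain
	\begin{equation*}
		\rank1_{[0,1/2)}\big(\omega(G_\lambda)^2\big)\leq4^p\|T_\lambda\|_p^p=O(\lambda^{p(\gamma-1)}).
	\end{equation*}
	Approximating arbitrarily closely, and using $G_\lambda\equiv G$, we see that $1-\omega(G)^2$ is compact. Hence $\omega(G_\lambda)\equiv\sgn G$.

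	By \eqref{eq:duhamel}, Lemma \ref{lem:lift} applies to $\Phi=\sgn G$ and $\Phi_M=\omega(G_\lambda)$ with $\lambda=M^{-1/\gamma}$. It gives a massive family for $y$ with
	\begin{equation*}
		N(M)=O\big(M^{p(1-\gamma)/\gamma}\big).
	\end{equation*}
	If $p\geq k$, let $\gamma$ increase to $k/p$. If $p<k$, take $\gamma>1$. Then $N(M)=0$ for large $M$, and $y=0$ by Proposition \ref{prop:swindle}.
\end{proof}

The vanishing statement is an analogue, with arbitrary coefficients, of the theorem of Douglas and Voiculescu \cite{DV} that sufficiently smooth extensions of spheres are trivial.

\subsection{The renormalized dimension of the product}

The bound in Proposition \ref{prop:to_unbounded} exceeds $p-k$ by the factor $p/k$. This factor tends to one when $k$ grows and $p-k$ stays bounded, so we can remove it by stabilizing with tori.

\begin{theorem}
	\label{thm:stable}
	Let $y\in KK(B,\C)$ be nonzero. The following are equivalent:
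	\begin{enumerate}
		\item $y=\imath_!\otimes_Ax$ for some immersion $\imath$ of $\B$ and some $x$ with $\dim x<\infty$;
		\item $\dim(y\times[\T])<\infty$;
		\item $\dimren y<\infty$.
	\end{enumerate}
	Moreover, for $k\geq3$ the numbers $d_k=\dim(y\times[\T^k])-k$ satisfy
	\begin{equation}
		0\leq d_k\leq\dimren y\leq d_k+\frac{d_k^2}{k},
		\label{eq:sandwich}
	\end{equation}
	and consequently
	\begin{equation*}
		\dimren y=\lim_{k\to\infty}\big(\dim(y\times[\T^k])-k\big).
	\end{equation*}
\end{theorem}
\begin{proof}
	Proposition \ref{prop:swindle} and Lemma \ref{lem:torus} give $\dim(y\times[\T^k])\leq\dimren y+k$ for all $k\geq1$. So (3) implies (2), and $d_k\leq\dimren y$. Equation \eqref{eq:bott} shows that (2) implies (1), and Proposition \ref{prop:to_unbounded} shows that (1) implies (3).

	Now let $k\geq3$ and apply Proposition \ref{prop:to_unbounded} to \eqref{eq:bott}. If $d_k<0$ we could take $2\leq p<k$, which would give $y=0$. So $d_k\geq0$. Letting $p$ decrease to $k+d_k$ gives the last inequality in \eqref{eq:sandwich}. If $\dimren y$ is finite, then the $d_k$ are bounded, and so they converge to $\dimren y$. If it is infinite, then so are all $d_k$.
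\end{proof}

\begin{theorem}
	\label{thm:unbounded}
	Let $\imath$ be an immersion of codimension $k$ of $\B$ in $\A$, and let $x\in KK(A,\C)$ with $\imath_!\otimes_Ax\neq0$. Then
	\begin{equation*}
		\dimren(\imath_!\otimes_Ax)\leq\dimren x-k .
	\end{equation*}
	In particular, if $x$ is the class of a $p$-summable spectral triple, then for every $q>p-k$ the class $\imath_!\otimes_Ax$ contains a massive family with $N(M)=O(M^q)$, and a $q$-summable Fredholm module.
\end{theorem}
\begin{proof}
	Put $y=\imath_!\otimes_Ax$ and let $p>\dimren x$. By Lemma \ref{lem:torus} and Proposition \ref{prop:swindle}, the class $x\times[\T^j]$ is $(p+j)$-summable. Tensor $\imath$ with $\cT_j$. This gives an immersion of codimension $k$ whose shriek class maps $x\times[\T^j]$ to $y\times[\T^j]$. For large $j$, apply Theorem \ref{thm:bounded} to the subalgebra of $\B\otimes\cT_j$ given by trigonometric polynomials, and then use Remark \ref{rem:smooth}. We find that $\dim(y\times[\T^j])-j\leq p-k$. Now let $j\to\infty$ and apply Theorem \ref{thm:stable}. The Fredholm module is provided by Proposition \ref{prop:swindle}.
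\end{proof}

Together with Lemma \ref{lem:torus} and Equation \eqref{eq:bott} this gives $\dimren(y\times[\T^k])=\dimren y+k$ for all $y\neq0$. The same identity fails for $\dim$, because Connes' tracial obstruction \cite{C89} extends to massive families.

\begin{corollary}
	If a nonzero class $y\in KK(B,\C)$ satisfies the equivalent conditions of Theorem \ref{thm:stable}, then $B$ has a tracial state.
\end{corollary}
\begin{proof}
	Take a massive family with $N(M)=O(M^q)$. Proposition \ref{prop:swindle}, applied to $2D_M$, shows that $D_M$ has an eigenvalue in $(-M/2,M/2)$ for arbitrarily large $M$. For such $M$ let $R=\psi(D_M/M)$, with $\psi$ as in the proof of that proposition, and let $n=\lceil\log M\rceil+2$. Then $\Tr R^{2n}\geq1$, and $(\rank R)^{1/n}$ is bounded. For $b\in\B$, H\"older's inequality gives
	\begin{equation*}
		\|[R^n,b]\|_2\leq n\|[R,b]\|\,\|R^{n-1}\|_2\leq c\,nM^{-1}\|R^n\|_2 .
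	\end{equation*}
	So every limit point of the states $b\mapsto\Tr(R^nbR^n)/\Tr R^{2n}$ is a trace.
\end{proof}

For instance, let $y$ be a nonzero odd class of the Cuntz algebra $O_n$, $n\geq3$, and let $\B$ be generated by the standard isometries. Then $\dim y=0$ by \cite{GM}, whereas $\dim(y\times[\T])=\infty$.

\subsection{A remainder that cannot be removed}

For the hypersurfaces of \cite{SV2} the massive sector decouples, and a spectral triple of the right dimension is left. We conclude by showing that this need not happen in general. The normal direction in our example is a circle that splits off as a tensor factor.

For $a=1,2,3$, let $V_a$ be the shift on $\ell^2(\Z^3)$ in the $a$-th direction, and let $U_a\delta_\nu=\exp(2\pi i\sqrt2\,\nu_a)\delta_\nu$. Thus $U_aV_a=\exp(2\pi i\sqrt2)V_aU_a$, and all other pairs commute. Let $Q$ be the $C^*$-algebra generated by these unitaries.

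\begin{lemma}
	\label{lem:nctorus}
	If a $q$-summable spectral triple on a nonzero Hilbert space has bounded commutators with unitaries satisfying these relations, then $q\geq3$.
\end{lemma}
\begin{proof}
	Let $\xi$ be a unit eigenvector of $D$, and let $\Lambda$ be a large integer. Choose a smooth function $\chi$ on $\T^3$, supported in a cube of side $\epsilon/\Lambda$, with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2\leq c\Lambda$. Here $\epsilon>0$ is small and fixed. For $s\in\T^3$ put $\eta_s=\sum_j\hat\chi(j)e^{-ij\cdot s}U^j\xi$. By Parseval's identity, for the normalized measure,
	\begin{equation*}
		\int\|\eta_s\|^2\dd s=1,\qquad\int\|D\eta_s\|^2\dd s=\sum_j|\hat\chi(j)|^2\|DU^j\xi\|^2\leq c\Lambda^2 .
	\end{equation*}
	So there is a unit vector $\eta$ with $\|D\eta\|\leq c\Lambda$ whose spectral support for $(U_1,U_2,U_3)$ lies in a cube of side $\epsilon/\Lambda$. The distance from $j\sqrt2$ to $\Z$ is at least $1/(4|j|)$ for integers $j\neq0$. Hence the $\Lambda^3$ vectors $V^j\eta$ with $0\leq j_a<\Lambda$ have disjoint spectral supports, and so they are orthonormal. They satisfy $\|DV^j\eta\|\leq c\Lambda$. Jensen's inequality now gives $\Tr(1+D^2)^{-q/2}\geq c\Lambda^{3-q}$ for all large $\Lambda$, with $c>0$.
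\end{proof}

\begin{theorem}
	\label{thm:example}
	There are a finitely generated algebra $\B$ and an odd spectral triple over $\B\otimes C^\infty(\T)$, with class $x$, such that the triple is $p$-summable for all $p>3$, while $\jmath_!\otimes x$ contains no $q$-summable spectral triple over $\B$ with $q<3$.
\end{theorem}
\begin{proof}
	Let $L_n=2^{n^2}$ for $n\geq1$. Let $Z\subset\R^2$ consist of the origin and the points $z_{n,i}$, $0\leq i\leq L_n$, with coordinates
	\begin{equation*}
		f(z_{n,i})=2^{-n}\Big(1+\frac{i}{2L_n}\Big),\qquad\rho(z_{n,i})=\begin{cases}L_n^{-1},&0<i<L_n,\\0,&i=0,L_n.\end{cases}
	\end{equation*}
	Let $\B\subset C(Z,Q)$ be the unital $*$-algebra generated by $f$, $\rho U_a$ and $\rho V_a$, and let $B$ be its closure. Elements of $B$ are scalar where $\rho=0$. The characteristic function $p_{n,i}$ of $z_{n,i}$ is a smooth function of $f$. We write $p_n=p_{n,L_n}$, and $w$ for the generator of $C(\T)$.

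	We first construct one block of the spectral triple, using Berg's technique \cite{Berg} of passing slowly from one cyclic shift to the next. Fix $n$ and write $L=L_n$. Let $H^0=H^L=\ell^2(\Z)$, and $H^i=\ell^2(\Z/2L)\otimes\ell^2(\Z^3)$ for $0<i<L$. On $H^i$ the algebra $B$ acts by evaluation at $z_{n,i}$, and $w$ acts as the shift on the first factor. For $j\in\Z$ let $\delta^i_j\in H^i$ be $\delta_j$ if $i=0,L$, and $\delta_{j\bmod2L}\otimes\delta_0$ otherwise. Define $\zeta_j=\delta^0_j$ for $j\leq0$, $\zeta_j=\delta^L_j$ for $j\geq L^2$, and
	\begin{equation*}
		\zeta_j=\cos\Big(\frac{\pi s}{2L}\Big)\delta^i_j+\sin\Big(\frac{\pi s}{2L}\Big)\delta^{i+1}_j\qquad(j=iL+s,\ 0\leq i<L,\ 0\leq s<L).
	\end{equation*}
	For $0<i<L$, the vector $\zeta_j$ has a component in $H^i$ only if $|j-iL|<L$. So the $\zeta_j$ are orthonormal. Let $P$ be the projection of $\bigoplus_iH^i$ onto their closed span. Let $\Delta$ be multiplication by $L+\max(|j|-L^2,0)$ on $H^0$ and $H^L$, and by $L(1+|\nu|)$, $\nu\in\Z^3$, on the other $H^i$. Every $\zeta_j$ is an eigenvector of $\Delta$, so $D=(2P-1)\Delta$ is self-adjoint.

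	The vectors $w\zeta_j-\zeta_{j+1}$ vanish unless $0\leq j<L^2$. They are mutually orthogonal and have norm $O(L^{-1})$. The same holds for the vectors $(f-f(z_{n,i}))\zeta_j$, where $i$ is the integer part of $j/L$ and $0\leq j<L^2$. The remaining $\zeta_j$ are eigenvectors of $f$. The generators $\rho U_a$ and $\rho V_a$ have norm $L^{-1}$ on this block and vanish on $H^0\oplus H^L$. For $w$ and for each generator of $\B$, denoted by $b$, it follows that
	\begin{equation*}
		\|[P,b]\|\leq cL^{-1},\qquad[P,b]=[P,b]\,1_{[0,2L]}(\Delta),\qquad\|[\Delta,b]\|\leq1 .
	\end{equation*}
	Hence $[D,b]=(2P-1)[\Delta,b]+2[P,b]\Delta$ is bounded independently of $n$. For $p>3$ we have $\Tr\Delta^{-p}\leq cL^{2-p}$.

	Now take the direct sum over $n$ of $L_n$ copies of the $n$-th block. This is an odd spectral triple over $\B\otimes C^\infty(\T)$. It is $p$-summable for $p>3$, since $\sum L_n^{3-p}<\infty$. Let $x$ be its class and $y=\jmath_!\otimes x$. On each block, $P$ is a finite rank perturbation of the projection onto the span of the $\delta^0_j$ with $j<0$ and the $\delta^L_j$ with $j\geq0$. By Bott periodicity we conclude that
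	\begin{equation}
		\langle[p_n],y\rangle=\pm\langle[p_nw+1-p_n],x\rangle=\pm L_n .
		\label{eq:pairing}
	\end{equation}

	Suppose that $(H',D')$ is a $q$-summable spectral triple for $y$, with $q<3$. All $[D',p_{n,i}]$ are bounded. For $0<i<L_n$, the operator $p_{n,i}D'p_{n,i}$ is therefore $q$-summable on $p_{n,i}H'$. It has bounded commutators with the unitaries $L_np_{n,i}\rho U_a$ and $L_np_{n,i}\rho V_a$. By Lemma \ref{lem:nctorus}, $p_{n,i}H'=0$.

	The spectrum of $f$ on $H'$ thus consists at most of $0$ and the numbers $2^{-n}$ and $\frac32\,2^{-n}$. So on $H'$ we have $p_n=\beta(2^nf)$, for a fixed smooth function $\beta$ supported in $(\frac54,\frac74)$ with $\beta(\frac32)=1$. This gives $\|[D',p_n]\|\leq c2^n$. By \eqref{eq:pairing}, the kernel of $p_nD'p_n$ in $p_nH'$ has dimension at least $L_n$. Its elements satisfy $\|D'\xi\|\leq c2^n\|\xi\|$. Hence $D'$ has at least $2^{n^2}$ eigenvalues of modulus at most $c2^n$, for every $n$. This contradicts $q$-summability.
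\end{proof}

By Theorem \ref{thm:unbounded} the class $y$ in this example has $\dimren y\leq2$. So massive families cannot be replaced by single spectral triples in that theorem.

\appendix
\section{Summable cycles: normalization and parity}
\label{sect:app}

Our cycles are only required to be Fredholm, and the exponent $p-k$ may be smaller than one. The following lemma shows that neither causes a problem.

\begin{lemma}
	\label{lem:sign}
	If $G$ is a $q$-summable cycle, $0<q<\infty$, then so is $\sgn G$.
\end{lemma}
\begin{proof}
	Let $P_\pm$ be the positive and negative spectral projections of $G$. Up to finite rank, $[\sgn G,b]$ is a linear combination of the operators $X=P_\pm bP_\mp$ if $b$ is even, and of the operators $X=P_\pm bP_\pm$ if $b$ is odd. Let $T$ be the restriction of $|G|$ to $(\ker G)^\perp$, which is invertible. In each case $Y=TX+XT$ is, up to sign, a corner of $[G,b]$, so $Y\in\cL^q$. The operator $U=(1-T)(1+T)^{-1}$ has norm less than one, and
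	\begin{equation*}
		X=UXU+2(1+T)^{-1}Y(1+T)^{-1}.
	\end{equation*}
	Iteration writes $X$ as a series whose terms decay geometrically in the quasi-norm of $\cL^q$.
\end{proof}

An odd cycle or spectral triple over a trivially graded algebra $B$ gives a graded one over $B\otimes\Cl_1$, with the same summability, by the doubling described in \cite[Appendix A]{SV1}. Conversely, let $G$ be a $q$-summable cycle over $\B\otimes\Cl_1$, and let $e$ be the generator of $\Cl_1$. Then $\frac12(G-eGe)$ differs from $G$ by $\frac12e[G,e]\in\cL^q$, and it anticommutes with $e$. It is therefore the double of an odd $q$-summable cycle over $\B$. So our results apply to classes of either parity.

\end{document}
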